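# Stability of the stationary state of disordered neural networks at all couplings and noise levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic mean-field theory locates the transition to chaos in a random network by displacing two copies of the network from each other, while the autocorrelation of each copy is held at its stationary value. The resulting criterion is meaningful only if that value is itself stable. Perturbations of the autocorrelation change the variance, feed back on the gain of all units, and might excite collective oscillations.

We prove that they never do in the network with gain function $\tanh$. The stationary state is locally exponentially stable under the nonlinear two-time mean-field dynamics. This holds for every coupling $g$ and noise amplitude $D>0$, and for every $g>1$ in the noiseless model. The state is reached from the uncoupled network whenever the parameters change slowly enough. A network prepared in this way is chaotic exactly if its recurrent input has a larger variance than its activity. The known criterion thus holds without a stationarity ansatz.

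Section I excludes all neutral modes of the linearized equation by an energy identity whose estimates are uniform in frequency and in the parameters. Section II turns this into nonlinear stability and obtains the phase diagram. The bounds on the gain function are derived in the appendix.

## I. Neutral modes of the mean-field equation

We study the network of Sompolinsky, Crisanti and Sommers [1] with additive noise, as treated by Schuecker, Goedeke, Dahmen and Helias [2]. Refs. [2, 3] derive a Schrödinger equation for the maximum Lyapunov exponent and from it the condition for chaos. They vary the cross-covariance of two copies and take the stability of the autocovariances as given.

Crisanti and Sompolinsky [4] use fluctuations about the saddle point to select among the stationary solutions at $D=0$. Martorell et al. [5] treat perturbations that break time-translation invariance and again obtain a Schrödinger problem. The recent calculation of the full Lyapunov spectrum [6] also rests on the stationary state. Rigorous derivations of the mean-field limit [7–9] concern finite time intervals.

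When the variance is free to change, the linearized problem contains a nonlocal, frequency-dependent term and is no longer self-adjoint. We know of no earlier proof that excludes its complex growth rates throughout the phase diagram. One should expect the shape of the gain function to matter, since other sigmoids admit several stationary branches [10].

### A. The model and its two-time mean-field equation

The units obey

$$dx_i=\Big(-x_i+\sum_jJ_{ij}\phi(x_j)\Big)dt+dW_i,\qquad \phi=\tanh,$$

with independent $J_{ij}\sim\mathcal N(0,g^2/N)$ and $\langle dW_i^2\rangle=D\,dt$. For $N\to\infty$ a unit becomes a centered Gaussian process, whose covariance solves [2]

$$C=\mathcal K\big[g^2F[C]\big]+\tfrac D2e^{-|t-s|},\qquad \mathcal K[Z](t,s)=\int_{-\infty}^t\!\int_{-\infty}^s e^{-(t-t')-(s-s')}Z(t',s')\,ds'dt'. \tag{1}$$

Here $F[C](t,s)=F(C(t,s),C(t,t),C(s,s))$, and $F(c,q,q')=\langle\phi(x)\phi(x')\rangle$ for centered Gaussian variables with covariance $c$ and variances $q,q'$. By Price's theorem, $F$ has bounded derivatives of every order. All our statements concern (1), on the connected parameter set

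$$\mathcal P=\{g\ge0,\ D>0\}\cup\{g>1,\ D=0\}.$$

The **stationary state** $C(t,s)=c(t-s)$ is the decaying solution of $c-\ddot c=g^2F(c,c_0,c_0)+D\delta$, with $c_0=c(0)>0$. Energy conservation [2] requires

$$\frac{D^2}{4c_0^2}+2g^2\,\mathrm{Var}\Big[\frac{\ln\cosh(\sqrt{c_0}\,\zeta)}{c_0}\Big]=1,\qquad \zeta\sim\mathcal N(0,1). \tag{2}$$

Because $\phi(x)/x$ decreases in $|x|$, the left side decreases strictly in $c_0$. On $\mathcal P$ it runs from above one to zero. Hence $c_0$ is unique, continuous in the parameters, and increasing in $g$.

Linearizing (1) with $C=c+Z$ gives $Z=\mathcal TZ$, where

$$\mathcal TZ=\mathcal K\Big[W(t-s)\,Z(t,s)-U(t-s)\big(Z(t,t)+Z(s,s)\big)\Big]. \tag{3}$$

The coefficients $W=g^2\partial_cF$ and $U=-g^2\partial_qF$ are evaluated at $(c(t-s),c_0,c_0)$. The term $W$ alone yields the Schrödinger equation of [1, 2]. The term $U$ is the **variance feedback**.

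### B. Stationary statistics as a power series

The logistic law is a scale mixture of normal laws [11]. That is, there is a random variable $Y>0$, independent of $\zeta$, with $\tanh x=\langle\mathrm{sgn}(x+\sqrt Y\zeta)\rangle$. Put $\xi=q/(q+Y)$, and let $\mathbb E$ be the expectation reweighted by $\sqrt\xi$ and normalized. The arcsine law for Gaussian signs then gives

$$g^2F(c,q,q')=\gamma(q)\gamma(q')\,c\sum_{j\ge0}s_jM_j(q)M_j(q')\Big(\frac{c^2}{qq'}\Big)^{j}. \tag{4}$$

Here $\gamma(q)=g\langle\phi'\rangle$, $M_j=\mathbb E\,\xi^j$, and $s_j=\binom{2j}{j}4^{-j}/(2j+1)$. We write

$$a=M_1\in(0,1),\qquad f_j=s_jM_j^2,\qquad \Delta=\sum_{j\ge1}\frac{f_j}{j+1}\ \ge\ \frac{a^2}{12}.$$

From $q\partial_q\xi=\xi(1-\xi)$ it follows that $q\partial_q\ln\gamma=-a/2$. These quantities are evaluated at $q=c_0$ from now on.

For the rest of Section I let $g>0$, and measure time in units of $m=1/\gamma$. Primes denote derivatives by the lag $\tau>0$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. With $R=c/c_0$ and $z=R^2$, define

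$$\varphi=\sum_{j\ge0}f_jz^j,\quad V=\sum_{j\ge1}2jf_jz^j,\quad G=\sum_{j\ge1}\frac{jf_j}{j+1}z^j,\quad u=\sum_{j\ge1}(q\partial_qf_j)\,z^j .$$

The stationary equation reads $R''=(m^2-\varphi)R$, with $R'(0)=-d$ and $d=Dm/(2c_0)$. For $w=-R'/R$, its first integral is

$$w^2=d^2+\sum_{j\ge1}\frac{f_j}{j+1}(1-z^j),\qquad w_\infty^2=d^2+\Delta=m^2-1 . \tag{5}$$

In particular $\gamma<1$. We will use

$$w'=G,\qquad w^2-w'=m^2-\varphi,\qquad 2ww'-w''=Vw. \tag{6}$$

Since $w^2\ge w_\infty^2(1-R^2)$, we also have $R\le\mathrm{sech}(w_\infty\tau)$.

Two further facts about the gain function enter. Appendix A shows

$$0\le u\le\frac{a^2z}{3},\qquad \|u\|^2\le\frac{\pi a^4(1-a)^{1/2}}{36\,w_\infty(1+a)^{3/2}}. \tag{7}$$

Appendix B shows that the numbers

$$h_i^2=\frac13\|R^iV\tau^{3/2}\|^2+\frac{(2-a)^2d}{a(4-a)}\|R^iV\tau\|^2\quad\text{obey}\quad h_0<\frac75,\quad h_1<1. \tag{8}$$

### C. Perturbations that change the variance

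Eq. (4) gives $W=\gamma^2(\varphi+V)$ and $U=\frac12\gamma^2R\,(a\varphi+V-u)$. A mode $Z=e^{k(t+s)}X(|t-s|)$ therefore satisfies

$$-X''+\big[(m+k)^2-\varphi-V\big]X=-X(0)\cosh(k\tau)\,R\,(a\varphi+V-u),\qquad X'(0)=0. \tag{9}$$

We call the mode **neutral** if $k=i\omega$ with $\omega$ real, and $X$ is bounded and nonzero.

First let $\omega=0$. The function $-R'$ solves the homogeneous equation. Multiplying (9) by it and integrating yields

$$X(0)\Big[d^2+\frac a2(1+\Delta)-\int_0^1uR\,dR\Big]=0 .$$

Here we used $R''(0)=d^2-G(0)$ and $\int_0^1VR\,dR=G(0)$. The bracket is positive by (7). So $X(0)=X'(0)=0$, and hence $X=0$.

By complex conjugation it remains to treat $\omega>0$. A change of variance rescales the amplitude of the activity and, through the gain, its clock. We separate these two effects from the change of shape $\chi$ by writing

$$X=R\Big[\chi+2\lambda\cosh k\tau+a\lambda w\,\frac{\sinh k\tau}{k}\Big],\qquad \lambda=\frac{X(0)}2 .$$

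The boundary conditions become

$$\chi(0)=0,\qquad \chi'(0)=(2-a)\,d\lambda. \tag{10}$$

Let $\mathcal L=k^2-\partial_\tau^2+2mk+2w\partial_\tau$ and $S=m\cosh k\tau+w\sinh k\tau$. By (6),

$$\big[-\partial_\tau^2+(m+k)^2-\varphi\big]R=R\,\mathcal L,\qquad \mathcal L\cosh k\tau=2kS,$$

$$(\mathcal L-V)\frac{w\sinh k\tau}{k}=2mS-2\varphi\cosh k\tau,$$

where the first relation is an identity of operators. Inserting these in (9), the terms containing $\varphi$ cancel. With

$$\mu=(2k+am)\lambda,\qquad y=\chi+\frac\mu k\cosh k\tau,$$

we are left with

$$\mathcal Ly=\Pi:=V\chi+2\lambda u\cos\omega\tau,\qquad ky(0)=\mu,\qquad y'(0)=(2-a)\,d\lambda. \tag{11}$$

The function $y$ decays exponentially, together with its derivatives. To see this, note that $Ry$ is bounded and solves

$$-(Ry)''+\big(p^2+O(R^2)\big)Ry=O(R^3),\qquad p^2=w_\infty^2-\omega^2+2im\omega .$$

Because $m>w_\infty$, we have $\mathrm{Re}\,p>w_\infty$. Thus $Ry$ decays at a rate strictly greater than that of $R$. No boundary terms at infinity appear below.

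### D. Energy identity for oscillating modes

We split $\mathcal Ly=\Gamma+2mky+2wy'$, where

$$\Gamma=-y''-\omega^2y=-\chi''-\omega^2\chi .$$

Multiply (11) by $\bar\Gamma$, integrate, and take the real part. Integration by parts gives

$$\mathrm{Re}\int2wy'\bar\Gamma=d\big(|\mu|^2+|y'(0)|^2\big)+\int G\big(|y'|^2+\omega^2|y|^2\big),$$

$$\mathrm{Re}\int2mky\bar\Gamma=2m\,\mathrm{Re}\big(\mu\,\overline{y'(0)}\big)=2a(2-a)\,dm^2|\lambda|^2 .$$

Both expressions are nonnegative. Their sum $\mathcal D$ is at least $a(4-a)d|\lambda|^2$, since $|\mu|\ge am|\lambda|$ and $m>1$. Completing the square leads to the **energy identity**

$$\big\|\Gamma-\tfrac12\Pi\big\|^2+\mathcal D=\tfrac14\|\Pi\|^2. \tag{12}$$

We now recover $\chi$ from the quantity that (12) controls. Moving half of the feedback to the left side is the loop transformation familiar from small-gain theory [12]:

$$\chi''+\big(\omega^2+\tfrac12V\big)\chi=-\big(\Gamma-\tfrac12\Pi\big)-\lambda u\cos\omega\tau=:b .$$

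The coefficient $\omega^2+V/2$ is positive and decreasing. So $E=|\chi'|^2+(\omega^2+V/2)|\chi|^2$ obeys $E'\le2\sqrt E\,|b|$, which gives $|\chi'|\le|\chi'(0)|+\int_0^\tau|b|$. A second integration and the Cauchy–Schwarz inequality yield

$$|\chi(\tau)|\le|\chi'(0)|\,\tau+\frac{\tau^{3/2}}{\sqrt3}\,\|b\| .$$

This bound does not depend on the frequency.

Put $\theta=2|\lambda|\,\|u\|$. Then $\|b\|\le\|\Gamma-\frac12\Pi\|+\frac\theta2$. By (10),

$$|\chi'(0)|^2\le\frac{(2-a)^2d}{a(4-a)}\,\mathcal D .$$

Combining these with (12) and the definition (8), again by Cauchy–Schwarz, we find

$$\|R^i\Pi\|\le\|R^iV\chi\|+\theta\le\frac{h_i}2\big(\|\Pi\|+\theta\big)+\theta,\qquad i=0,1 .$$

The case $i=0$ gives $\|\Pi\|+\theta\le\frac{20}3\theta$. The case $i=1$ then gives

$$\|R\Pi\|\le\frac{13}3\,\theta. \tag{13}$$

### E. Closing the feedback loop

It remains to bound the change of variance $\lambda$ by the source $\Pi$. If $y=0$, then $\lambda=0$ and $X=0$. So assume $n=\|Ry\|^2>0$. Multiplying (11) by $R^2\bar y$ gives

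$$\|Ry'\|^2+(2-a)d|\lambda|^2\Big(2+\frac{iam}\omega\Big)+(2im\omega-\omega^2)\,n=\int R^2\Pi\,\bar y .$$

Denote the real part of the first two terms by $\sigma^2n$, with $\sigma\ge0$. The imaginary parts on the left have the same sign, so

$$n\big[(\sigma^2-\omega^2)^2+4m^2\omega^2\big]\le\|R\Pi\|^2 .$$

The boundary value is related to $n$ and to $\lambda$ by

$$|y(0)|^2=-\int(R^2|y|^2)'\le2(w_\infty+\sigma)\,n,\qquad \omega^2|y(0)|^2=(a^2m^2+4\omega^2)|\lambda|^2 .$$

With $r=\sigma^2/\omega^2$, and using $m>1>a$,

$$(a^2m^2+4\omega^2)\big[4m^2+\omega^2(r-1)^2\big]\ge4a^2+\omega^2\big[16+a^2(r-1)^2\big]\ge4a^2+6a\sigma^2 .$$

The last step holds because $16+x^2-6x-6a>0$ for $x=a(r-1)$. We combine these inequalities, maximize over $\sigma$, and use $w_\infty^2\ge a^2/12$:

$$\frac{|\lambda|^2}{\|R\Pi\|^2}\le\frac{w_\infty+\sigma}{2a^2+3a\sigma^2}\le\frac{w_\infty+\sqrt{w_\infty^2+2a/3}}{4a^2}\le\frac{w_\infty\big(1+\sqrt{1+8/a}\big)}{4a^2}\le\frac{w_\infty}{a^{5/2}}. \tag{14}$$

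In the product with (7), the rate $w_\infty$ cancels:

$$\theta^2\le\frac\pi9\sqrt{\frac{a^3(1-a)}{(1+a)^3}}\;\|R\Pi\|^2\le0.0511\,\|R\Pi\|^2 .$$

The maximum is taken at $a=\sqrt7-2$. Since $0.0511<(3/13)^2=0.0532\ldots$, this is compatible with (13) only if $\Pi=0$. Then $\lambda=0$ by (14), hence $V\chi=0$ and $X=0$.

For $g=0$ we have $\mathcal T=0$, and there is nothing to show. We have proved:

**Result 1.** *For every $(g,D)\in\mathcal P$, the linearized equation $Z=\mathcal TZ$ has no neutral mode.*

## II. Nonlinear stability and the onset of chaos

Result 1 says that no growth rate can cross the imaginary axis as the parameters vary. We now turn this into an estimate on the dynamics, by the method of continuity and a standard localization of the spectrum of a bounded function [13].

We return to the original unit of time. Kernels are symmetric, bounded and measurable on $\mathbb R^2$, and $\|\cdot\|_\infty$ is their supremum norm. We write $t\wedge s=\min(t,s)$. The letter $M$ denotes constants that are uniform on compact subsets of $\mathcal P$.

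### A. A causal inverse of the linearized equation

The bound $c(\tau)\le c_0\,\mathrm{sech}(\sqrt{1-\gamma^2}\,\tau)$ shows that $W\to\gamma^2<1$ and $U\to0$ exponentially at large lags, locally uniformly on $\mathcal P$. It also shows that $\mathcal T$ depends continuously on the parameters in operator norm. Moreover, $\mathcal K$ maps bounded kernels to Lipschitz kernels.

These facts give a **compactness property**. Suppose that $\|Z_n\|_\infty=1$ and $\|Z_n-\mathcal T_nZ_n\|_\infty\to0$, along parameters converging in $\mathcal P$. Choose points with $|Z_n(t_n,s_n)|\to1$. Their lags stay bounded, since otherwise $|\mathcal T_nZ_n(t_n,s_n)|\le\gamma^2+o(1)$ along a subsequence. Shift both times by $t_n$. By the Arzelà–Ascoli theorem, a subsequence then converges locally uniformly to a nonzero solution of $Z=\mathcal TZ$.

No such solution exists. If $Z$ were one, choose a frequency $\Omega$ in the support of its Fourier transform with respect to $(t+s)/2$. Convolve $Z$ in that variable with a Schwartz function whose transform equals one near $\Omega$ and vanishes outside $[\Omega-\frac1n,\Omega+\frac1n]$. The result is again a nonzero solution, because $\mathcal T$ commutes with joint shifts of both times. After normalization, the compactness property yields a nonzero limit. By Bernstein's inequality it has the form $e^{i\Omega(t+s)/2}X(|t-s|)$, which contradicts Result 1.

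It follows that $\|Z\|_\infty\le M\|Z-\mathcal TZ\|_\infty$ for all $Z$.

Now join the given parameters to $g=0$ by a path in $\mathcal P$, and divide the path into steps over which $\mathcal T$ changes by at most $1/(2M)$. At $g=0$ the operator $1-\mathcal T$ is the identity. Successive Neumann series construct its inverse along the whole path.

Every operator in these series is **causal**: its output on a quadrant $t,s\le T$ depends only on its input there. The inverse is therefore causal too.

Conjugation by $e^{\beta(t\wedge s)}$ changes $\mathcal T$ by $O(\beta)$ in norm, owing to the exponential decay of $U$ and of the kernel of $\mathcal K$. One further Neumann series gives a $\beta_0>0$ such that, for all $T$ and $0\le\beta\le\beta_0$,

$$\|Z\|_{\beta,T}\le M\|Z-\mathcal TZ\|_{\beta,T},\qquad \|Z\|_{\beta,T}=\sup_{t,s\le T}e^{\beta(t\wedge s)}|Z(t,s)|. \tag{15}$$

### B. Relaxation after a perturbation

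Add a kernel $B$ to the right side of (1). It may represent an additional input, a displacement of the state, or a transient change of $g$ or $D$. Then $Z=C-c$ solves

$$Z=\mathcal TZ+\mathcal K[\mathcal R]+B,\qquad |\mathcal R(t,s)|\le M\big(|Z(t,s)|+|Z(t,t)|+|Z(s,s)|\big)^2. \tag{16}$$

Suppose that $Z=0$ for $t,s\le0$ and that $|B|\le\epsilon$. By (15),

$$\|Z\|_{0,T}\le M\big(\epsilon+\|Z\|_{0,T}^2\big).$$

For small $\epsilon$, this confines $\|Z\|_{0,T}$ either to values of order $\epsilon$ or to values above a fixed constant. The norm starts at zero. It cannot jump across the gap, because $Z-B$ is Lipschitz. Hence $\|Z\|_\infty\le M\epsilon$.

The remainder then obeys $\|\mathcal K[\mathcal R]\|_{\beta,T}\le M\epsilon\|Z\|_{\beta,T}$, and can be absorbed into the left side of (15). This proves:

**Result 2.** *For every $(g,D)\in\mathcal P$ there are $\epsilon_0,\beta,M>0$ with the following property. Let $C$ solve (1) with an added term $|B|\le\epsilon\le\epsilon_0$, and let $C(t,s)=c(t-s)$ for $t,s\le0$. Then $|C(t,s)-c(t-s)|\le M\epsilon$ at all times. If in addition $|B|\le\epsilon e^{-\beta(t\wedge s)}$, then*

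$$|C(t,s)-c(t-s)|\le M\epsilon\,e^{-\beta(t\wedge s)} .$$

### C. Reaching the stationary state by a slow change of parameters

Let $\pi:[0,1]\to\mathcal P$ be a continuous path. Set $(g(t),D(t))=\pi(\varepsilon t)$ for $0\le t\le1/\varepsilon$, and keep the parameters constant before and after.

In (1), $g^2$ is replaced by $g(t)g(s)$, and the noise term by $\int_{-\infty}^{t\wedge s}e^{2t'-t-s}D(t')\,dt'$. The network is stationary for $t,s\le0$. Its continuation is the unique solution of a Volterra equation with Lipschitz nonlinearity. Let $Z$ be the deviation of $C$ from the stationary state that belongs to the parameters at time $t\wedge s$.

Fix a small $\delta>0$. We claim that $|Z|\le\delta$ everywhere once $\varepsilon$ is small enough. Otherwise there are $\varepsilon_n\to0$ and first times $T_n$ at which $\|Z_n\|_{0,T_n}=\delta$. Choose $s_n\le t_n\le T_n$ with $|Z_n(t_n,s_n)|\to\delta$. Along a subsequence, one of two cases occurs.

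1. The lags stay bounded. We shift by $t_n$ and pass to a limit. It solves (1) with constant parameters on $t,s\le0$, and its deviation has supremum $\delta$ there. Eqs. (15) and (16) give $\delta\le M\delta^2$.

2. The lags diverge. Near $(t_n,s_n)$ we then have $|C|\le\delta+o(1)$, and both variances lie within $\delta$ of their local stationary values. Let $\bar\gamma<1$ be the maximum of $\gamma$ along the path. Eq. (4) gives $|g(t)g(s)F[C]|\le(\bar\gamma^2+M\delta+o(1))|C|$, and so $\delta\le(\bar\gamma^2+M\delta)\delta$.

Both inequalities are false for small $\delta$, which proves the claim.

Finally, write (16) for the final parameters, and move all contributions from $t\wedge s<1/\varepsilon$ into $B$. This $B$ is bounded and decays like $e^{-(t\wedge s)}$. The remaining part of $\mathcal R$ has weighted norm at most $M\delta\|Z\|_{\beta,T}$, and is absorbed as before. We obtain:

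**Result 3.** *For every path in $\mathcal P$ and every $\delta>0$, a sufficiently slow change of parameters keeps $C$ within $\delta$ of the instantaneous stationary state. After the change has ended, $C$ converges to the final stationary state exponentially in $t\wedge s$.*

The path may start at the uncoupled noisy network, and it may end at $D=0$. So the chaotic state of [1] is reached in this way for every $g>1$.

### D. Maximum Lyapunov exponent and the boundary of the chaotic phase

Consider two copies with common couplings and noise. The equation for the autocovariance of each copy does not involve the cross-covariance, so the linearized system is triangular. Its two autocovariance blocks are $\mathcal T$, and are stable by (15). The remaining block is $Z\mapsto\mathcal K[WZ]$. Its leading growth rate is [1, 2]

$$\Lambda=-1+\sqrt{1-E_0},$$

where $E_0$ is the ground state energy of $-\partial_\tau^2+1-W(\tau)$. This block is thus the only possible source of instability. Appendix C shows that $\Lambda$ is also the Lyapunov exponent along the nonstationary solution of Result 3.

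As observed in [2], $|\dot c|$ solves the zero-energy equation for $\tau>0$. Pairing it with the ground state $\psi_0>0$ gives

$$E_0\int_0^\infty\psi_0\,|\dot c|\,d\tau=\psi_0(0)\,\ddot c(0+)=\psi_0(0)\big(c_0-g^2\langle\phi^2\rangle\big).$$

At fixed $D>0$, the right side changes sign exactly once. By (5) it is negative if and only if

$$1-\frac{D^2}{4c_0^2}>\frac{\sum_{j\ge0}f_j/(j+1)}{\sum_{j\ge0}f_j}.$$

As $g$ increases from zero, the left side increases from $0$ to $1$. The right side is below one and does not increase, because $\partial_q\ln f_j$ increases with $j$ (Appendix A). Call the crossing $g_c(D)$.

**Result 4.** *Let the network be brought slowly from the uncoupled state to $(g,D)\in\mathcal P$ with $g>0$. Its mean-field Lyapunov exponent is $\Lambda$, which has the sign of $g^2\langle\phi^2\rangle-c_0$. For $D>0$ this is the sign of $g-g_c(D)$, and for $D=0$ it is positive. The statistics of a single copy are stable on both sides of the transition and on it.*

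These results are local, and $N\to\infty$ is taken first. We have not shown that (1) converges from arbitrary initial conditions after a sudden change of parameters.

The proofs use three properties of $\phi$: bounded derivatives, the scale mixture representation, and the monotonicity of the function $\eta$ in Appendix A. They therefore apply also to the error function and the arctangent, scaled to unit slope.

## III. Appendix

### A. Dependence of the nonlinearity on the variance

The density $\phi'/2$ has the characteristic function

$$\Psi(\omega)=\big\langle e^{-Y\omega^2/2}\big\rangle=\frac{\pi\omega/2}{\sinh(\pi\omega/2)} .$$

Consequently $(2j-1)!!\,M_j$ is the $2j$-th moment of the probability density proportional to $e^{-x^2/2}\Psi(x/\sqrt q)$.

The function $\eta(x)=q\partial_q\ln\Psi(x/\sqrt q)$ increases with $|x|$, because $v\coth v$ increases for $v>0$. Now $q\partial_q\ln M_j$ is the mean of $\eta$ with the additional weight $x^{2j}$, minus its mean without that weight. It is therefore nonnegative and increases with $j$. In particular $u\ge0$.

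For the upper bound, direct differentiation gives

$$q\partial_qM_j=j\,\mathbb E[\xi^j(1-\xi)]-\tfrac12\mathrm{Cov}(\xi^j,\xi)\le j\,\mathbb E[\xi^j(1-\xi)].$$

Let $v=\xi\xi'$ for two independent copies, so that $\mathbb Ev=a^2$. The sequence $2js_j$ decreases from $1/3$, and $(\xi+\xi')/2\ge\sqrt v$. Hence $q\partial_qf_j\le\frac13\mathbb E[v^j(1-\sqrt v)]$. Summing over $j$,

$$u\le\frac z3\,\mathbb E\Big[\frac v{1+\sqrt v}\cdot\frac{1-v}{1-vz}\Big]\le\frac{a^2(1-a)\,z}{3(1-a^2z)}\le\frac{a^2z}3 .$$

The middle step is Jensen's inequality. Both factors are nonnegative and concave in $v$, one increasing and the other decreasing, so their product is concave.

Since $1/z\ge\cosh^2(w_\infty\tau)\ge1+w_\infty^2\tau^2$,

$$\|u\|^2\le\frac{a^4(1-a)^2}{9w_\infty}\int_0^\infty\frac{dx}{(1-a^2+x^2)^2}=\frac{\pi a^4(1-a)^2}{36\,w_\infty(1-a^2)^{3/2}} .$$

This proves (7).

### B. The two weighted norms

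Write $G=\sum_jg_jz^j$. Then $V=2G(1+\bar j)$, where $\bar j$ is the mean of $j$ with weights $g_jz^j$. Because $M_{j+1}\le M_j$,

$$\frac{g_{j+1}}{g_j}\le\frac{(j+1)(j+\frac12)^2}{j(j+2)(j+\frac32)}\le\frac{(j+\frac15)(j+\frac7{10})}{j(j+\frac{12}5)} .$$

After clearing denominators, the second inequality reduces to $(j-1)(4j+3)\ge0$.

The last expression is the ratio of successive coefficients of

$$z\,{}_2F_1\big(\tfrac65,\tfrac{17}{10};\tfrac{17}5;z\big)=z\Big(\frac2{1+\sqrt{1-z}}\Big)^{12/5}.$$

So $\bar j$ is at most the logarithmic derivative $z\partial_z\ln$ of this function, which is $1+\frac65\big((1-z)^{-1/2}-1\big)$. Define $x$ by $R=\mathrm{sech}\,x$. By convexity of the square,

$$V^2\le16\,G^2\big(\tfrac25+\tfrac35\coth x\big)^2\le16\,G^2\big(\tfrac25+\tfrac35\coth^2x\big).$$

Next let

$$\nu^2=\sum_{j\ge1}\frac{f_j}{j+1}\,(1+z+\dots+z^{j-1}),\qquad \alpha=\frac\Delta{w_\infty^2}\in(0,1].$$

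The function $\nu$ decreases with $\tau$, and satisfies $G\le z\nu^2$ and $\nu^2\le G(0)$.

By (5), $w^2=d^2+(1-z)\nu^2$ with $(1-z)\nu^2\le\Delta$. Hence $x'=w/\sqrt{1-z}\ge\nu/\sqrt\alpha$. Since $\nu$ decreases, also $\tau\le\sqrt\alpha\,x/\nu$. Changing variables from $\tau$ to $x$ gives

$$\|R^iV\tau^{3/2}\|^2\le\alpha^2J_{i,3},\qquad d\,\|R^iV\tau\|^2\le\sqrt{\Delta G(0)}\;\alpha\sqrt{1-\alpha}\;J_{i,2},$$

where we used $d^2=\Delta(1-\alpha)/\alpha$ and defined

$$J_{i,p}=16\int_0^\infty x^p\,\mathrm{sech}^{4+2i}x\,\big(\tfrac25+\tfrac35\coth^2x\big)\,dx .$$

With $\mathrm{sech}^2\coth^2=\coth^2-1$, these integrals are combinations of the following ones.

| | $\int_0^\infty x^p\,\mathrm{sech}^4x$ | $\int_0^\infty x^p\,\mathrm{sech}^6x$ | $\int_0^\infty x^p\,\mathrm{sech}^4x\coth^2x$ |
|---|---|---|---|
| $p=2$ | $\frac{\pi^2}{18}-\frac13$ | $\frac{2\pi^2}{45}-\frac13$ | $\frac{\pi^2}{12}$ |
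| $p=3$ | $\frac34\zeta(3)-\ln2$ | $\frac35\zeta(3)-\ln2+\frac1{20}$ | $\frac38\zeta(3)$ |

The entries follow from the exponential series of $\mathrm{sech}^2$ and $\mathrm{csch}^2$, and from $(\mathrm{sech}^n)''=n^2\mathrm{sech}^n-n(n+1)\mathrm{sech}^{n+2}$. They give

$$J_{0,3}<5.67,\qquad J_{0,2}<9.28,\qquad J_{1,3}<2.83,\qquad J_{1,2}<6.51 .$$

From $M_j\le a$ and the arcsine series we get $\Delta\le(\pi-3)a^2$ and $G(0)\le(2-\frac\pi2)a^2$. The function $a(2-a)^2/(4-a)$ has its maximum $0.3606\ldots$ at $a=3-\sqrt5$. Therefore

$$\frac{(2-a)^2}{a(4-a)}\sqrt{\Delta G(0)}<0.089 .$$

Setting $A=J_{i,3}/3$ and $A'=0.089\,J_{i,2}$, we obtain

$$h_i^2\le A\alpha^2+A'\alpha\sqrt{1-\alpha}\le A\alpha^2(3-2\alpha)+\frac{A'^2}{8A}\le A+\frac{A'^2}{8A}.$$

Thus $h_0^2<1.94$ and $h_1^2<0.99$, which proves (8).

### C. Growth rate along a relaxing trajectory

Place the origin of time after the change of parameters. As in [2], an infinitesimal displacement that is independent of the couplings and of the state has a covariance $\Sigma$ obeying

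$$\Sigma=e^{-t-s}+\mathcal K[W_C\Sigma]\qquad(t,s\ge0),$$

with $\Sigma=0$ elsewhere. Here $W_C=g^2\partial_cF\in(0,g^2]$ is evaluated on the actual solution $C$. The mean-field Lyapunov exponent is $\lim_{t\to\infty}(2t)^{-1}\ln\Sigma(t,t)$.

Fix $\delta>0$. By Result 3 and $W\ge\gamma^2>0$, there is a $T$ such that $|W_C/W-1|\le\delta$ for $t\wedge s\ge T$.

For the upper bound, let $\psi_+$ and $\Lambda_+$ be the ground state and the exponent for the potential $(1+\delta)W$. Then $\Sigma_+=e^{\Lambda_+(t+s)}\psi_+(t-s)$ satisfies $\Sigma_+=\mathcal K[(1+\delta)W\Sigma_+]$. The decay rate of $\psi_+$ is less than $1+\Lambda_+$. So on the strips $0\le t\wedge s\le T$,

$$\Sigma\le e^{-t-s}I_0\big(2g\sqrt{ts}\big)\le\mathrm{const}\cdot\Sigma_+ ,$$

with $I_0$ the modified Bessel function. Comparison of Volterra equations with positive kernels extends this bound, with a larger constant, to $t\wedge s\ge T$.

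For the lower bound, take the Dirichlet ground state $\psi_-$ for $(1-\delta)W$ on a long interval $|\tau|<L$, extended by zero, with exponent $\Lambda_-$. Then $\Sigma_-=e^{\Lambda_-(t+s)}\psi_-(t-s)$ satisfies $\Sigma_-\le\mathcal K[(1-\delta)W\Sigma_-]$. The part of this integral that comes from $t'\wedge s'<T$ is at most a constant times $e^{-t-s}$. The same comparison gives $\Sigma\ge\mathrm{const}\cdot\Sigma_-$ for $t\wedge s\ge T$.

Letting $L\to\infty$ and $\delta\to0$ shows that the exponent exists and equals $\Lambda$.
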